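\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bc}{\mathbf c}

\title[Legendre and Lenstra constants of mediant fractions]
{Legendre and Lenstra constants of mediant $\alpha$-Rosen fractions, and the
optimal mediant algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraaikamp, Nakada and Schmidt showed that the mediant Rosen convergents have
equal Legendre and Lenstra constants, and found their value. We extend this to
the $\alpha$-Rosen fractions of every index $k\ge4$, over the whole range
$0\le\alpha\le1/\lambda$. The common value is an explicit continuous function of
$\alpha$, with infinitely many steps indexed by Christoffel words. We also
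determine the least and the greatest value of these constants over all
semi-regular $\lambda$-continued fraction algorithms.
\end{abstract}

\maketitle

\section{Introduction}
Adjoining mediants to the convergents of a continued fraction enlarges the set
of good approximations that the expansion is certain to find. For the simple
continued fraction, Legendre's theorem says that a reduced fraction with
$q^2|x-p/q|<1/2$ is a convergent of $x$. By the theorem of Fatou and Grace, one
with $q^2|x-p/q|<1$ is a convergent or a mediant. The numbers $1/2$ and $1$ also
mark where the almost sure distribution of the approximation coefficients ceases
to be linear; see \cite{BJW} for convergents and \cite{I,B} for mediants.

The same questions arise for the Hecke group $G_k$, generated by $z\mapsto-1/z$
and $z\mapsto z+\lambda$, where $\lambda=2\cos(\pi/k)$. We always assume
$k\ge4$. The points of $G_k(\infty)$ are the \emph{$G_k$-rationals}, and the
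other real numbers are \emph{$G_k$-irrational}. If $(p,q)$, with $q\ne0$, is the
first column of an element of $G_k$, put
\[
\Theta(x,p/q)=q^2\,|x-p/q| .
\]
The \emph{Legendre constant} of a mediant algorithm is the largest $\ell$ such
that $\Theta(x,p/q)<\ell$ forces $p/q$ to be a convergent or a mediant of the
$G_k$-irrational $x$. The \emph{Lenstra constant} $\mathcal L$ is the point up
to which the values of $\Theta$ at convergents and mediants are almost surely
linearly distributed; see Section~\ref{sec:equal}. For the continued fractions
of Rosen \cite{R} both are known. Let $R=1$ for even $k$, and let $R$ be the
positive root of $R^2+(2-\lambda)R-1$ for odd $k$.

\begin{Thm}[Kraaikamp, Nakada and Schmidt \cite{KNS}]\label{thm:KNS}
The Legendre and Lenstra constants of the mediant Rosen convergents both equal
$\lambda-R$ if $k\ge5$, and $\sqrt2/2$ if $k=4$.
\end{Thm}

This value exceeds the Hurwitz constant $C(k)\le1/2$ of $G_k$, which is what
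allows \cite{KNS} to recover the theorem of Haas and Series \cite{HS} from
continued fractions.

Rosen's fractions are the case $\alpha=1/2$ of the \emph{$\alpha$-Rosen
fractions} of Dajani, Kraaikamp and Steiner \cite{DKS}, which are generated by
\[
T_\alpha(x)=\frac1{|x|}-\lambda\Big\lfloor\frac1{\lambda|x|}+1-\alpha\Big\rfloor,
\qquad x\in[(\alpha-1)\lambda,\alpha\lambda).
\]
The partial quotients are positive for $0\le\alpha\le1/\lambda$, while the
partial quotient $0$ appears for larger $\alpha$. Lenstra constants of the
\emph{principal} convergents are computed in \cite{DKS,KS} for $\alpha\ge1/2$,
and \cite{KSS} gives natural extensions for an interval of parameters below
$1/2$. Nakada \cite{N} proved a general equality of Legendre and Lenstra
constants for principal convergents. Mediants of $\alpha$-expansions have been
studied for the modular group \cite{Nt,DKNN}. For $k\ge4$ we know of no value of
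the mediant constants besides that of Theorem~\ref{thm:KNS}.

Our first goal is to find these constants for every $\alpha$. To state the
answer, put $s_j=\sin(j\pi/k)/\sin(\pi/k)$ and
\[
N_j(z)=\frac{s_{j+1}z+s_j}{s_{j+2}z+s_{j+1}},\qquad 0\le j\le k-2 .
\]
For words in the letters $0,\dots,k-2$ and $z\in[0,\infty]$ write
\[
[j_1\cdots j_n;z]=N_{j_1}\circ\cdots\circ N_{j_n}(z),\qquad
[j_1j_2\cdots]=\lim_{n\to\infty}[j_1\cdots j_n;z].
\]
Let $\omega\in(0,k/2-1]$ be rational, with denominator $Q$. Its Christoffel word
is $w=w_1\cdots w_Q$, where $w_n=\lfloor n\omega\rfloor-\lfloor(n-1)\omega\rfloor$.
Let $\tilde w$ be $w$ reversed, and let $w^-$ be $w$ with its last letter
lowered by one. Put
\[
a_\omega^-=[w^-\tilde w^\infty],\qquad a_\omega^+=[w^\infty],\qquad
W_\omega=\begin{cases}w^-2&\text{if }\omega\le1,\\ w&\text{if }\omega>1.\end{cases}
\]
The closed intervals $I_\omega$ with endpoints $a_\omega^-<a_\omega^+$ are
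disjoint and lie in $[0,R]$. Finally let
\[
\psi(a)=\max\{a,N_1(a)\}=\max\Big\{a,\frac{\lambda a+1}{(\lambda^2-1)a+\lambda}\Big\}.
\]
Define $\Lambda(a)=\psi(a)$ if $a\in[0,1]$ lies in no $I_\omega$. For
$a\in I_\omega$ define $\Lambda(a)$ by
\begin{equation}\label{eq:Lambda}
\frac1{\Lambda(a)}=\max\Big\{\frac1{\psi(a_\omega^+)},\
\frac1{\psi(a_\omega^-)}-N_0(e)\Big\},\qquad
e=\inf\{z\ge0:[W_\omega;z]\ge a\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{Thm}\label{thm:alpha}
Let $k\ge4$ and $0\le\alpha\le1/\lambda$. The Legendre and Lenstra constants of
the mediant $\alpha$-Rosen convergents are
\[
\ell_k(\alpha)=\mathcal L_k(\alpha)=
\min\Big\{\Lambda(\alpha\lambda),\ \max\big\{(1-\alpha)\lambda,\,1/\lambda\big\}\Big\}.
\]
\end{Thm}

The last of the intervals is $I_{k/2-1}=[\lambda-R,R]$, and for $k\ge5$ the
value in Theorem~\ref{thm:KNS} is its left endpoint. We shall see that
$\alpha=1/2$ never maximizes $\ell_k(\alpha)$.

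It is then natural to ask how large the constants can be when every rounding, up
or down to a positive multiple of $\lambda$, may be chosen freely. We call any
rule for making these choices an \emph{algorithm}.

\begin{Thm}\label{thm:opt}
Let $k\ge4$. The Legendre and Lenstra constants of the mediant convergents of
any algorithm satisfy $1/\lambda\le\ell\le\mathcal L\le\ell_k^*$, where
\[
\ell_k^*=\begin{cases}
\lambda^3/(\lambda^2+1)&\text{if }k=4,5;\\
\lambda/2&\text{if $k\ge6$ is even};\\
(\lambda-1)/(\lambda^2-3\lambda+3)&\text{if $k\ge7$ is odd}.
\end{cases}
\]
The $0$-Rosen algorithm has $\ell=\mathcal L=1/\lambda$, and the algorithm of
Section~\ref{sec:opt} has $\ell=\mathcal L=\ell_k^*$. In particular, $\ell>C(k)$
for every algorithm.
\end{Thm}

For $k=4,5,6,7$ the constants of Theorem~\ref{thm:KNS} are about $0.707$,
$0.791$, $0.732$, $0.896$. The optimal ones are about $0.943$, $1.171$, $0.866$,
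$0.953$.

The proofs use no natural extension of $T_\alpha$. We view an expansion as a
path along a chain of ideal $k$-gons, as Short and Walker \cite{SW} do for Rosen
fractions, and record on which side it passes each polygon. The coding by the
maps $N_j$ is a known one; see \cite{MP}. The way of comparing the two
constants, by finding a block of digits which forces a missed approximation,
comes from \cite{N,KNS}. Intervals indexed by Christoffel words go back at least
to Bullett and Sentenac \cite{BS}, and they occur for another family of
continued fractions in \cite{CIT}.

\subsection{Outline}
Section~\ref{sec:med} defines expansions and their mediants.
Section~\ref{sec:poly} determines which $G_k$-rationals an expansion misses, and
how well they approximate. Section~\ref{sec:equal} gives a criterion for the
equality of the two constants. Theorem~\ref{thm:alpha} is proved in
Section~\ref{sec:eval}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}.

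\section{Mediants of $\lambda$-Fractions}\label{sec:med}
Translating both arguments by $\lambda$ does not change $\Theta$. From now on,
$x$ is therefore a $G_k$-irrational in $(\lambda,2\lambda)$.

\begin{Def}
An \emph{expansion} of $x$ consists of integers $d_n\ge1$ and remainders
$\tau_n\in(-\lambda,\lambda)$, for $n\ge0$, such that
\[
x=d_0\lambda+\tau_0,\qquad 1/|\tau_{n-1}|=d_n\lambda+\tau_n\quad(n\ge1).
\]
An \emph{algorithm} assigns an expansion to each $x$.
\end{Def}

The $\alpha$-Rosen algorithm takes every $\tau_n$ in $[a-\lambda,a)$, where
$a=\alpha\lambda\in[0,1]$, so that $\tau_n=T_\alpha^n(\tau_0)$. Its digits are
positive because $a|\tau|<1$ on this interval.

Put $X_{-1}=x$ and $A_{-1}(z)=z$. For $n\ge0$ put
\[
X_n=1/|\tau_n|,\qquad \ve_{n+1}=\operatorname{sgn}\tau_n,\qquad
A_n(z)=A_{n-1}(d_n\lambda+\ve_{n+1}/z).
\]
Then $x=A_n(X_n)$, and in terms of the usual convergents $p_n/q_n$ we have
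\[
A_n(z)=\frac{p_nz+\ve_{n+1}p_{n-1}}{q_nz+\ve_{n+1}q_{n-1}} .
\]

\begin{Def}
A \emph{position} is a pair $(n,l)$ with $n\ge-1$ and $1\le l\le d_{n+1}$. The
\emph{approximant} at this position is $A_n(l\lambda)$. It is the convergent
$p_{n+1}/q_{n+1}$ if $l=d_{n+1}$, and a \emph{mediant} of level $n$ otherwise. A
finite $G_k$-rational which is not an approximant is \emph{missed}.
\end{Def}

For $n\ge0$ these mediants are defined as in \cite{KNS}. We count level $-1$ as
well. This adds at most the one number $\lambda$, when $d_0=2$, and it keeps the
very first rounding from affecting the Legendre constant. For the $\alpha$-Rosen
algorithm this number has $\Theta\ge a$, so the convention makes no difference
when $\alpha\ge1/2$.

\section{Polygons and Mediant Convergents}\label{sec:poly}
\subsection{The chain of polygons}
Put $v_j=s_j/s_{j+1}$, so that
\[
0=v_0<v_1=1/\lambda<\dots<v_{k-2}=\lambda<v_{k-1}=\infty .
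\]
The element $\rho(z)=1/(\lambda-z)$ of $G_k$ has order $k$ and sends $v_j$ to
$v_{j+1}$, cyclically. The map $N_j\in G_k$ increases from $v_j$ to $v_{j+1}$ on
$[0,\infty]$. Direct computation gives $N_0(z)=z/(\lambda z+1)$,
$N_{k-2}(z)=z+\lambda$, and
\begin{equation}\label{eq:ident}
N_j=\rho^jN_0,\qquad 1/N_j(z)=N_{k-2-j}(1/z),\qquad N_j^{-1}(-z)=-N_j(z).
\end{equation}

The $G_k$-images of the ideal polygon $\mathcal P$ with vertices
$v_0,\dots,v_{k-1}$ tile the upper half-plane; see \cite{SW}. Hence
$j_1j_2\cdots\mapsto[j_1j_2\cdots]$ is a well-defined continuous map onto
$[0,\infty]$. It is non-decreasing for the lexicographic order, and only the
positive $G_k$-rationals have two words. For a non-empty finite word $V$, the
iterates of the increasing map $z\mapsto[V;z]$ converge to $[V^\infty]$. Thus
\begin{equation}\label{eq:between}
[V;z]\ \text{ lies between $z$ and }[V^\infty].
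\end{equation}

We write $\zeta_b=[b^\infty]=\sqrt{s_b/s_{b+2}}$ and $h=\lfloor k/2\rfloor-1$.
If $k=2h+2$, then $v_h=\lambda/2$ and $\zeta_h=1$. If $k=2h+3$, then
\begin{equation}\label{eq:odd}
N_h(z)=\frac{z+\lambda-1}{z+1},\quad v_h=\lambda-1,\quad v_{h+1}=1,\quad
R=N_h(1/R)=N_hN_{h+1}(R).
\end{equation}

Now write $x-\lambda=[j_0j_1\cdots]$, and for $m\ge0$ put
\begin{gather*}
x_m=[j_mj_{m+1}\cdots],\qquad u_m=[j_{m-1}\cdots j_0(k-2)^\infty],\\
g_m(z)=\lambda+[j_0\cdots j_{m-1};z].
\end{gather*}
Then $g_m(x_m)=x$ and, by \eqref{eq:ident}, $g_m(-u_m)=\infty$. The geodesic
from $\infty$ to $x$ passes through exactly the tiles
$\mathcal P_m=g_m(\mathcal P)$, $m\ge0$. The \emph{side vertices} of stage $m$
are the \emph{lower} ones, $g_m(v_i)$ with $0<i<j_m$, and the \emph{upper} ones,
$g_m(v_i)$ with $j_m+1<i<k-1$. They belong to no other $\mathcal P_{m'}$. The
remaining vertices of $\mathcal P_m$ are the images of $0$ and $\infty$ under
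$g_m$ and $g_{m+1}$.

\subsection{Expansions as sequences of signs}
Call a sequence of signs $\eta_0,\eta_1,\dots$ \emph{legal} if $\eta_0=+$ and
$(\eta_m,j_m,\eta_{m+1})$ is never $(+,k-2,-)$ or $(-,0,+)$.

\begin{Prop}\label{prop:signs}
The expansions of $x$ correspond bijectively to the legal sequences. The
approximants are all the finite vertices of the tiles $\mathcal P_m$, with the
following exceptions: the lower side vertices of stage $m$ are missed if
$\eta_{m+1}=+$, and the upper ones are missed if $\eta_{m+1}=-$. For the
$\alpha$-Rosen expansion,
\begin{equation}\label{eq:rule}
\eta_{m+1}=\begin{cases}-&\text{if }x_m<a,\\
\eta_m&\text{if }a\le x_m\le1/a,\\ +&\text{if }x_m>1/a.\end{cases}
\end{equation}
\end{Prop}

\begin{proof}
We attach inductively to each stage $m$ a sign $\eta_m$ and a position $(n,l)$
such that $A_n(z+l\lambda)$ equals $g_m(z)$ if $\eta_m=+$, and equals $g_m(1/z)$
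if $\eta_m=-$. Stage $0$ has sign $+$ and position $(-1,1)$. Note that if
$X_n<\lambda$, then the next step is forced: $d_{n+1}=1$, $A_{n+1}=A_n\rho^{-1}$
and $X_{n+1}=\rho(X_n)$.

Suppose that $\eta_m=+$, so that $X_n=l\lambda+x_m$, and put $j=j_m$. There are
three possibilities. In each we list the approximants from position $(n,l)$ up
to, but not including, the position of stage $m+1$.
\begin{itemize}
\item $j=k-2$. Then $d_{n+1}>l$. Stage $m+1$ has sign $+$ and position
$(n,l+1)$. The list consists of $g_m(v_0)$.
\item $j<k-2$ and $d_{n+1}=l$. Then $\tau_{n+1}=x_m$ and $A_{n+1}(z)=g_m(1/z)$.
Exactly $j$ forced steps follow, with $A_{n+1+i}(z)=g_m\rho^i(1/z)$ for
$0\le i\le j$. As $\rho^j(1/(z+\lambda))=N_j(1/z)$, stage $m+1$ has sign $-$ and
position $(n+1+j,1)$. The list is $g_m(v_0),g_m(v_1),\dots,g_m(v_j)$.
\item $j<k-2$ and $d_{n+1}=l+1$. Then $\tau_{n+1}=x_m-\lambda$ and
$A_{n+1}=g_m\rho^{-1}$. Exactly $k-3-j$ forced steps follow. As
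$\rho^{j-(k-2)}(z+\lambda)=N_j(z)$, stage $m+1$ has sign $+$ and position
$(n+k-2-j,1)$. The list is $g_m(v_0),g_m(v_{k-2}),\dots,g_m(v_{j+1})$.
\end{itemize}
When $j<k-2$ both choices are allowed, and the $\alpha$-Rosen algorithm takes
$d_{n+1}=l$ exactly when $x_m<a$. The case $\eta_m=-$ follows by conjugating
with $z\mapsto1/z$. This exchanges the two signs, the letters $j$ and $k-2-j$,
and the vertices $v_i$ and $v_{k-1-i}$. Finally,
$\{g_m(0),g_m(\infty)\}=\{A_n(l\lambda),A_n(\infty)\}$, so these two points are
approximants whenever they are finite.
\end{proof}

\subsection{Approximation by missed fractions}
For $2\le j\le k-2$ and $y,z\in[0,\infty]$ put
\[
F_j(y,z)=\min\{N_i(y)+N_{i'}(z):\ i,i'\ge0,\ i+i'=j-2\}.
\]
This function is continuous, symmetric, and non-decreasing in $y$ and $z$. Define
\begin{align*}
E_m^+&=F_{j_m}(u_m,x_{m+1})&&\text{if }j_m\ge2,\\
E_m^-&=F_{k-2-j_m}(1/u_m,1/x_{m+1})&&\text{if }j_m\le k-4 .
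\end{align*}

\begin{Lem}\label{lem:theta}
The least value of $\Theta(x,\cdot)$ on the lower side vertices of stage $m$ is
$\rho(E_m^+)$, and on the upper ones it is $\rho(E_m^-)$. A $G_k$-rational which
is a vertex of no $\mathcal P_m$ has $\Theta\ge\lambda$. In particular, no
expansion misses a fraction with $\Theta<1/\lambda$.
\end{Lem}

\begin{proof}
If $g\in G_k$ and $r=g(\infty)$ is finite, then
$1/\Theta(x,r)=|g^{-1}(x)-g^{-1}(\infty)|$. For $r=g_m(v_i)$ with $0<i<j=j_m$,
take $g=g_m\rho^{i+1}$. Then $g^{-1}(x)=N_{j-i-1}(x_{m+1})<v_{j-i}$. Since
$-u=\rho^{-1}N_0(1/u)$, we get from \eqref{eq:ident} that
\[
g^{-1}(\infty)=N_{k-2-i}(1/u_m)=1/N_i(u_m)=\lambda-N_{i-1}(u_m),
\]
and this is at least $v_{k-2-i}\ge v_{j-i}$. Hence
\[
1/\Theta(x,r)=\lambda-N_{i-1}(u_m)-N_{j-i-1}(x_{m+1}),
\]
which gives the first claim. The upper vertices follow by conjugating with
$z\mapsto1/z$, because $\rho^{-(k-1-i)-1}(1/z)=\lambda-\rho^{-i-1}(z)$.

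The semicircular sides of $\mathcal P$ have diameters
$1/(s_{i+1}s_{i+2})\le1/\lambda$. If $\Theta(x,r)<\lambda$, the geodesic from
$g^{-1}(\infty)$ to $g^{-1}(x)$ has a larger diameter, so it passes through a
tile with vertex $\infty$. Applying $g$, we find that $r$ is a vertex of some
$\mathcal P_m$. The last claim follows from $\rho(0)=1/\lambda$.
\end{proof}

The next lemma collects the inequalities that we need.

\begin{Lem}\label{lem:F}
Let $2\le j\le k-2$ and $y,z\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $y\le z$, then $F_j(y,z)=N_0(y)+N_{j-2}(z)$.
\item[(b)] $F_j(y,z)\ge N_{j-2}(y+z)$.
\item[(c)] $F_j(v_1,v_1)\ge v_{j-1}$.
\item[(d)] For $0\le i\le k-4$, the function $H_i(z)=N_0(z)+N_i(1/z)$ is at
least $v_{i+1}$. It is increasing if $i\ge1$.
\item[(e)] If $j\le h$ and $y,z\ge\zeta_2$, then $F_j(y,z)\ge N_{j-1}(y)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The function $\phi(\theta)=\cos\frac\pi k-\sin\frac\pi k\cot\frac{(\theta+1)\pi}k$
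increases from $0$ to $v_1$ on $[0,1]$, and $\rho\phi(\theta)=\phi(\theta+1)$.
Write $N_0(y)=\phi(\delta)$ and $N_0(z)=\phi(\delta')$ with
$0\le\delta\le\delta'\le1$. With $\gamma=(i+1+\delta)\pi/k$ and
$\gamma'=(i'+1+\delta')\pi/k$ we have
\[
\lambda-N_i(y)-N_{i'}(z)=
\frac{2\sin(\pi/k)\sin(\gamma+\gamma')}{\cos(\gamma-\gamma')-\cos(\gamma+\gamma')}.
\]
For $i+i'=j-2$ the sum $\gamma+\gamma'\le\pi$ is fixed. The right side is
therefore greatest when $|\gamma-\gamma'|$ is, which happens for $i=0$.

(b) Since $s_j\ge\lambda$ and $s_{j-1}\ge1$, we have $N_{j-2}'(z+s)\le N_0'(s)$
for $s\ge0$. Assume $y\le z$, integrate over $0\le s\le y$, and use (a).

(c), (d) For $0\le i\le k-4$ we have
\[
v_{i+1}-N_i(z)=\frac1{s_{i+2}(s_{i+2}z+s_{i+1})}\le\frac1{\lambda(\lambda z+1)} .
\]
The right side equals $N_0(v_1)$ at $z=v_1$, and it is always at most
$N_0(1/z)$. This gives both inequalities. For $i\ge1$ the derivative
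$H_i'(z)=(\lambda z+1)^{-2}-(s_{i+1}z+s_{i+2})^{-2}$ is positive.

(e) We have $s_1<s_2<\dots<s_{h+1}$ and $h\ge2$. Hence
\[
N_{j-1}(y)-N_{j-2}(y)=\frac{y^2+\lambda y+1}{(s_jy+s_{j-1})(s_{j+1}y+s_j)}
\le N_1(y)-N_0(y),
\]
and $N_1-N_0$ is decreasing. At $\zeta_2=(\lambda^2-2)^{-1/2}$ one computes
$N_1=2N_0$. Thus
$N_{j-1}(y)\le N_0(\zeta_2)+N_{j-2}(y)=F_j(y,\zeta_2)\le F_j(y,z)$.
\end{proof}

\section{Equality of Legendre and Lenstra Constants}\label{sec:equal}
\subsection{Definitions}
Fix an algorithm. Its Legendre constant $\ell$ is the infimum of $\Theta(x,r)$
over all $x$ and all fractions $r$ missed by the expansion of $x$.

List the approximants of $x$ in the order of their positions, deleting
repetitions. Let $C(N,x,t)$ be the number of those among the first $N$ with
$\Theta<t$. (The order used in \cite{KNS} changes this count by a bounded
amount.) The Lenstra constant $\mathcal L$ is the supremum of all $L$ such that
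\begin{equation}\label{eq:ratio}
\lim_{N\to\infty}\frac{C(N,x,t_1)}{C(N,x,t_2)}=\frac{t_1}{t_2}
\quad\text{for a.e.\ $x$, whenever }0<t_1,t_2<L .
\end{equation}

Call a finite word $B$ a \emph{$t$-block} if, for every $x$ and every occurrence
of $B$ in $j_0j_1\cdots$, the algorithm misses a side vertex with $\Theta<t$ at
one of the stages of this occurrence.

\subsection{A criterion}
\begin{Prop}\label{prop:crit}
Let $0<L<\lambda$.
\begin{itemize}
\item[(i)] If no fraction with $\Theta<L$ is ever missed, then $\ell,\mathcal L\ge L$.
\item[(ii)] If there is a $t$-block for every $t>L$, then $\ell,\mathcal L\le L$.
\end{itemize}
\end{Prop}

\begin{proof}
On $(0,\infty)^2$ consider
\[
\hat S(\xi,u)=(N_j^{-1}(\xi),N_j(u))\quad\text{for }v_j<\xi<v_{j+1},
\qquad {\rm d}\mu=\frac{{\rm d}\xi\,{\rm d}u}{(\xi+u)^2}.
\]
Identify $(\xi,u)$ with the unit vector at which the geodesic from $-u$ to $\xi$
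crosses the imaginary axis. The group $G_k$ acts simply transitively on the
oriented edges of the tiling. So these vectors form a cross-section for the
geodesic flow of $G_k$, with return map $\hat S$ and transverse measure $\mu$;
compare \cite{MP}. The flow is ergodic, by Hopf's theorem for surfaces of finite
area. Hence $\hat S$ is conservative and ergodic, and the ratio ergodic theorem
\cite{A} applies. It says that for non-negative integrable $f,f'$ with
$\int f'>0$, the sums $\Sigma_Mf=\sum_{m<M}f\circ\hat S^m$ satisfy
$\Sigma_Mf'\to\infty$ and $\Sigma_Mf/\Sigma_Mf'\to\int f/\int f'$ almost
everywhere.

Let $f_t(\xi,u)$ be the number of $i\in\{1,\dots,k-2\}$ with
\[
|\rho^{-i-1}(\xi)-\rho^{-i-1}(-u)|>1/t .
\]
These maps $\rho^{-i-1}$ send the negative half-line onto the intervals
$(v_j,v_{j+1})$, $0\le j\le k-3$. The intervals partition $(0,\lambda)$ and have
length at most $1/\lambda$. By the M\"obius invariance of
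${\rm d}\xi\,{\rm d}y/(\xi-y)^2$,
\begin{equation}\label{eq:int}
\int f_t\,{\rm d}\mu\le\int_0^\lambda\!\int_{|\xi-y|>1/t}
\frac{{\rm d}\xi\,{\rm d}y}{(\xi-y)^2}=2\lambda t,
\quad\text{with equality if }t\le\lambda .
\end{equation}

The points $r=g_m(v_i)$, with $m\ge0$ and $1\le i\le k-2$, are distinct. Apart
from $\lambda$ and $\infty$ they are all the vertices of the tiles
$\mathcal P_m$. Let $n(M,t)$ be the number of those with $m<M$ and
$\Theta(x,r)<t$. For $u>0$ put $y=\lambda-u$. The $i$th condition in
$f_t(\hat S^m(x_0,u))$ reads
\[
\Theta(x,r)\cdot\frac{r-y}{x-y}<t ,
\]
and $r\to x$ as $m\to\infty$. Apply the ratio ergodic theorem for rational $t$,
then Fubini's theorem and \eqref{eq:int}. For almost every $x$ and a suitable
$u$ we obtain
\[
n(M,t)/\Sigma_Mf_1(x_0,u)\longrightarrow t\qquad(0<t<\lambda).
\]
In the same way, the number of occurrences of any word $B$ in
$j_0\cdots j_{M-1}$, divided by $\Sigma_Mf_1(x_0,u)$, has a positive lower
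limit. Indeed, the cylinder of $B$ contains a set of finite positive measure.

By the proof of Proposition~\ref{prop:signs}, each stage adds at most $k$
approximants to the list. With at most two exceptions, those added before stage
$M$ are all the approximants among the vertices of
$\mathcal P_0,\dots,\mathcal P_{M-1}$. So there is $M=M(N)\to\infty$ with
\[
C(N,x,t)=n(M,t)-n'(M,t)+O(1),
\]
where $n'(M,t)$ counts the missed side vertices with $\Theta<t$ at stages before
$M$. Under (i), $n'(M,t)=0$ for $t<L$, and \eqref{eq:ratio} follows. Under (ii),
let $L<t_1<\lambda$ and $t_2<\min(L,1/\lambda)$. Then $n'(M,t_1)/\Sigma_Mf_1$
has a positive lower limit, while $n'(M,t_2)=0$ by Lemma~\ref{lem:theta}. The
ratio in \eqref{eq:ratio} then has upper limit less than $t_1/t_2$, so
$\mathcal L\le t_1$. The statements about $\ell$ follow from its definition.
\end{proof}

\section{Evaluating the Constants for $\alpha$-Rosen Fractions}\label{sec:eval}
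In this section $a=\alpha\lambda\in[0,1]$.

\subsection{Reduction to a problem on words}
An infinite word $\bi=i_1i_2\cdots$ is a \emph{past} of $\xi\in[0,\infty)$ if
$[i_n\cdots i_1;\xi]\ge a$ for all $n\ge1$. Put
\[
\Phi(a)=\inf\{F_j([\bi],z):\ j\ge2,\ 0\le z<\infty,\ j\bi\text{ is a past of }z\}.
\]
Clearly $\Phi$ is non-decreasing.

\begin{Prop}\label{prop:reduce}
Let $L=\min\{\rho(\Phi(a)),\max\{\lambda-a,1/\lambda\}\}$. The $\alpha$-Rosen
algorithm misses no fraction with $\Theta<L$, and it has a $t$-block for every
$t>L$.
\end{Prop}

\begin{proof}
For the first claim it suffices, by Lemma~\ref{lem:theta}, to consider a stage
$m$ at which side vertices are missed. If $\eta_{m+1}=+$, put $j=j_m$,
$z=x_{m+1}$ and $\bi=j_{m-1}\cdots j_0(k-2)^\infty$. If $\eta_{m+1}=-$, take
instead $z=1/x_{m+1}$ and replace each letter $i$ of $j\bi$ by $k-2-i$. With
$u=[\bi]$, we must show that $\rho(F_j(u,z))\ge L$. Put $\xi_0=N_j(z)$ and
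$\xi_n=[i_n\cdots i_1;\xi_0]$. In both cases \eqref{eq:rule} and $\eta_0=+$ give:
\begin{equation}\label{eq:P}
\text{if $\xi_n<a$, then $\xi_{n'}>1/a$ for some $n'<n$.}
\end{equation}

If $\xi_0>1/a$, then Lemma~\ref{lem:F}(b) gives
\[
\rho(F_j(u,z))\ge N_{j-1}(z)=\lambda-1/\xi_0\ge\max\{\lambda-a,1/\lambda\}.
\]
So let $a\le\xi_0\le1/a$. Define a past $\bi^*$ of $\xi_0$ greedily: $i_n^*$ is
the least letter such that $\xi_n^*=[i_n^*\cdots i_1^*;\xi_0]\ge a$. If all
$\xi_n^*\le1/a$, then \eqref{eq:P} implies $\bi\ge\bi^*$, and so
$F_j(u,z)\ge\Phi(a)$. We distinguish three cases.

If $a\le\lambda/2$, the minimality of $i_n^*$ gives
$\xi_n^*<\rho(a)\le2/\lambda\le1/a$.

If $a>\lambda/2$ and $k$ is even, then $v_h<a\le\zeta_h=1$. By
\eqref{eq:between}, $\bi^*=h^\infty$ and all $\xi_n^*$ lie in $[a,1/a]$.

Finally let $k$ be odd and $a>\lambda/2=N_h(1)$. Suppose first that $u\ge1$.
Since $\xi_0\ge a$, either $j>h$, or $j=h$ and $z>1$. In the second case $k\ge7$
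and $\zeta_2<1$. Lemma~\ref{lem:F}(b) or (e), respectively, gives
$F_j(u,z)\ge N_{h-1}(1)$. Thus
$\rho(F_j(u,z))\ge\lambda/2\ge\max\{\lambda-a,1/\lambda\}$.

Suppose now that $u<1$. Then $i_1\le h$, and \eqref{eq:P} forces $i_1=i_1^*=h$.
The map $\kappa(y)=N_h(1/y)$ is decreasing and fixes $R$, and
$a\le\xi_1^*\le\kappa(a)$. Hence $a\le R$. As $\kappa^2=N_hN_{h+1}$, it follows
from \eqref{eq:between} that $\kappa$ maps $J=[a,\kappa(a)]\subset[a,1)$ into
itself. For $y\in J$ we have
\[
N_h(y)<a,\qquad N_{h+1}(y)=1/\kappa(y)\in(1,1/a],\qquad N_hN_{h+1}(y)\in J .
\]
So the letters of $\bi^*$ alternate between $h$ and $h+1$, and all
$\xi_n^*\le1/a$. This proves the first claim.

Now let $t>\rho(\Phi(a))$. Choose a past $j\bi$ of some $z$, with $j\ge2$ and
$\rho(F_j([\bi],z))<t$. Choose a finite word $V$ such that the range of
$[V;\,\cdot\,]$ lies in a short interval $(z,z+\delta)$, and put
\[
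B=(k-2)^n\,i_n\cdots i_1\,j\,V .
\]
Let $m$ be the stage of the letter $j$ in an occurrence of $B$. If $a>0$ and
$n\lambda>1/a$, then $x_{m'}>1/a$ at the first stage $m'$ of the occurrence, and
$x_{m'}\ge a$ at all its stages $m'\le m$. Hence $\eta_{m+1}=+$. For $a=0$ all
signs are $+$. By continuity $\rho(E_m^+)<t$ when $n$ is large and $\delta$ is
small, so $B$ is a $t$-block.

If instead $t>\max\{\lambda-a,1/\lambda\}$, we may assume $a>0$, since
$\Phi(0)=0$. Choose $\xi=N_j(z)$ slightly larger than $\max\{1/a,v_2\}$. Then
$j\ge2$ and $\rho(F_j(0,z))=\lambda-1/\xi<t$. With $V$ as before, $0^njV$ is a
$t$-block, because $x_m>1/a$ at the stage of $j$.
\end{proof}

\subsection{Christoffel words}
For every real $\omega\in[0,k/2-1]$, let $a_\omega^+$ be the value of the
infinite word whose first $n$ letters have sum $\lfloor n\omega\rfloor$, for all
$n$. For rational $\omega$ this word is $w^\infty$, while $\tilde w^\infty$ has
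the partial sums $\lceil n\omega\rceil$ and $w^-\tilde w^\infty$ has the partial
sums $\lceil n\omega\rceil-1$. Consequently $\omega\mapsto a_\omega^+$ is
strictly increasing and right continuous. It is continuous at irrational
$\omega$, and has the left limit $a_\omega^-$ at rational $\omega$. Its extreme
values are $0$ and $R$; see \eqref{eq:odd}. So the $I_\omega$ are disjoint, and
the rest of $[0,R]$ consists of $0$ and the $a_\omega^+$ with $\omega$
irrational.

For the rest of this subsection let $\omega$ be rational but not an integer. Put
$b=\lfloor\omega\rfloor$ and $\beta=b+1$. Comparing partial sums shows that
$w=b\Pi\beta$ and $\tilde w=\beta\Pi b$, where $\Pi$ is a palindrome, possibly
empty. Any $n$ consecutive letters of $w^\infty$ or of $\tilde w^\infty$ have
sum between $\lfloor n\omega\rfloor$ and $\lceil n\omega\rceil$. Therefore
\begin{equation}\label{eq:tails}
a_\omega^+\le[\mathbf t]\le[\tilde w^\infty]=\rho(a_\omega^-)
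\quad\text{for every tail $\mathbf t$ of $w^\infty$ or of }\tilde w^\infty .
\end{equation}
Put
\[
\bc^-=(\Pi b\beta)^\infty,\quad \bc^+=(\Pi\beta b)^\infty,\quad
y^-=[(b\beta\Pi)^\infty],\quad y^+=[(\beta b\Pi)^\infty].
\]
Then $a_\omega^\pm=[b\bc^\pm]$. Each $a\in I_\omega$ can be written as
$a=[b\Pi;y]$ with $y^-\le y\le y^+$, and $y^-\ge a$ by \eqref{eq:tails}.

\begin{Lem}\label{lem:past}
Let $a=[b\Pi;y]\in I_\omega$ and $0\le\xi<\infty$.
\begin{itemize}
\item[(a)] If $\xi\ge y^-$, then $\bc^+$ is a past of $\xi$.
\item[(b)] If $\xi\ge y$, then $\bc^-$ is a past of $\xi$.
\item[(c)] If $\xi<y^+$, then every past $\bi$ of $\xi$ satisfies $\bi\ge\bc^-$.
\item[(d)] If $\xi<y$, then every past $\bi$ of $\xi$ satisfies $\bi\ge\bc^+$.
\end{itemize}
\end{Lem}

\begin{proof}
Prefixing the letters of $\bc^+$ one at a time to the word of $y^-$ produces
tails of $\tilde w^\infty$. So (a) follows from \eqref{eq:tails}.

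For (b), the initial letters $\Pi$ are covered by (a). Next $[b\Pi;\xi]\ge a$,
and $[\beta b\Pi;\xi]\ge[\beta b\Pi;y]\ge y\ge a$ by \eqref{eq:between}. Now
repeat the argument with $[\beta b\Pi;\xi]$ in place of $\xi$.

For (c), prefixing the letters of $\bc^-$ to the word of $y^+$ produces tails of
$w^\infty$. If $\bi<\bc^-$ and the first difference is at place $n$, then
\eqref{eq:tails} gives
\[
[i_n\cdots i_1;\xi]<\rho^{-1}\big([c_n^-\cdots c_1^-;y^+]\big)\le a_\omega^-\le a,
\]
so $\bi$ is not a past.

For (d), suppose that $\bi<\bc^+$. By (c), $\bi$ begins with $\Pi b$ or with
$\Pi\beta$. The first is excluded by $[b\Pi;\xi]<a$. No letter of a past is less
than $b$, because $a\ge v_b$. Hence $\bi=\Pi\beta b\,\bi'$, where $\bi'<\bc^+$
is a past of $[b\beta\Pi;\xi]<[b\beta\Pi;y]\le y$. Repeating the argument gives
$\bi=\bc^+$, a contradiction.
\end{proof}

\subsection{Slopes $\omega\le1$}
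\begin{Prop}\label{prop:small}
If $\omega\le1$ is rational and $a\in I_\omega$, then $\rho(\Phi(a))=\Lambda(a)$.
Moreover, $\Lambda(a_\omega^+)=\psi(a_\omega^+)$.
\end{Prop}

\begin{proof}
We claim that the least value of a past of $\xi\ge v_2$ is $a_\omega^-$ if
$[w^-;\xi]\ge a$, and is $a_\omega^+$ otherwise.

Let $\omega<1$, so that $b=0$ and $w^-=0\Pi0$. A past with a positive first
letter has value at least $v_1>a_\omega^+$. We have $a\le y^-\le N_0(\xi)<y^+$,
and $N_0(\xi)\ge y$ is equivalent to $[w^-;\xi]\ge a$. The claim follows from
Lemma~\ref{lem:past} applied to $N_0(\xi)$.

Let $\omega=1$, so that $w^-=0$, $a_\omega^-=[01^\infty]$ and
$a_\omega^+=\zeta_1<\xi$. The word $1^\infty$ is a past of $\xi$. So is
$01^\infty$ if $[0;\xi]\ge a$. A past smaller than $1^\infty$ begins with some
$1^n0$, $n\ge0$, and then $a\le[01^n;\xi]\le[0;\xi]$. A past smaller than
$01^\infty$ would begin with some $01^n0$, but $[01^n0;\xi]<a_\omega^-$. This
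proves the claim.

We apply it to $\xi=N_j(z)$. The letters $j\ge3$ give
$F_j\ge v_1>N_0(a_\omega^+)$. For $j=2$ we have $F_2(u,z)=N_0(u)+N_0(z)$, and
$[w^-2;z]\ge a$ means $z\ge e$. Hence
\[
\Phi(a)=\min\{N_0(a_\omega^+),\ N_0(a_\omega^-)+N_0(e)\}.
\]
This holds for $e=\infty$ too, as $N_0(\infty)=v_1$. Since $\psi=N_1=\rho N_0$
on $[0,\zeta_1]$, we obtain \eqref{eq:Lambda}. At $a=a_\omega^+$ we have
$e=\infty$, which gives the last assertion.
\end{proof}

\subsection{Slopes $\omega>1$}
\begin{Prop}\label{prop:large}
If $\omega>1$ is rational and $a\in I_\omega$, then $\rho(\Phi(a))=\Lambda(a)$.
Moreover, $\Lambda(a_\omega^+)=\psi(a_\omega^+)$.
\end{Prop}

\begin{proof}
Here $a_\omega^\pm>\zeta_1$, so $\psi(a_\omega^\pm)=a_\omega^\pm$. We must show
that
\begin{equation}\label{eq:goal}
\Phi(a)=\min\{\rho^{-1}(a_\omega^+),\ \rho^{-1}(a_\omega^-)+N_0(e)\},
\end{equation}
and that the first term is the minimum when $a=a_\omega^+$.

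Assume first that $a\ge[w;0]$, so that $a=[w;e]$ with $0\le e\le a_\omega^+$.
Put $b=\lfloor\omega\rfloor$; then $1\le b\le h$. Let $j\bi$ be a past of $z$,
with $j\ge2$, and put $u=[\bi]$ and $F=F_j(u,z)$. Since $a\ge v_b$, all letters
of $j\bi$ are at least $b$. Thus $j\ge b$ and $u\ge\zeta_b>v_1$.

\emph{Suppose that $\omega=b\ge2$ is an integer.} The two terms of
\eqref{eq:goal} are $N_{b-1}(\zeta_b)$ and
$N_{b-2}(\zeta_b)+N_0(e)=F_b(\zeta_b,e)$. If $j>b$, then $F$ is at least the
first, by Lemma~\ref{lem:F}(b). If $j=b$, then $z\ge e$, so $F$ is at least the
second. Both are attained with $\bi=b^\infty$, at $(j,z)=(b+1,0)$ and at
$(j,z)=(b,e)$; these are pasts by \eqref{eq:between}. For $a=a_\omega^+$ we have
$e=\zeta_b$, and the first term is the minimum by Lemma~\ref{lem:F}(e).

\emph{Suppose that $\omega$ is not an integer.} We use Lemma~\ref{lem:past} with
$y=N_\beta(e)$ and $\xi=N_j(z)$. With $c^\pm=[\bc^\pm]$, the two terms are
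$N_{b-1}(c^+)<v_b$ and $N_{b-1}(c^-)+N_0(e)$. Take $j=\beta$ and
$(\bi,z)=(\bc^+,0)$ or $(\bc^-,e)$. By Lemma~\ref{lem:past}(a),(b) these are
pasts, so $\Phi(a)$ is at most each of the two terms. The reverse inequality has
three cases.
\begin{itemize}
\item $j>\beta$, or $j=\beta$ and $z\ge v_1$. Then $F\ge v_b$, by
Lemma~\ref{lem:F}(b),(c).
\item $j=\beta$ and $z<v_1$. Then $z<u$, so $F=N_{b-1}(u)+N_0(z)$. Also
$\xi<N_\beta(a_\omega^+)=y^+$. By Lemma~\ref{lem:past}(c),(d) we have
$u\ge c^-$, and even $u\ge c^+$ if $z<e$. So $F$ is at least one of the two
terms.
\item $j=b\ge2$. Then $\xi<y$, so $u\ge c^+\ge\zeta_2$. From $\xi\ge a$ we get
$z\ge[\Pi\beta;e]\ge\zeta_b\ge\zeta_2$. Lemma~\ref{lem:F}(e) gives
$F\ge N_{b-1}(c^+)$.
\end{itemize}
For $a=a_\omega^+$ we have $e=a_\omega^+\ge v_1$. The second term is then at
least $v_b$, by Lemma~\ref{lem:F}(c), so the first is the minimum.

It remains to treat $a_\omega^-\le a\le[w;0]$, where $e=0$. We have shown that
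$\rho(\Phi([w;0]))=a_\omega^-$, and that
$\rho(\Phi(a_{\omega'}^+))=a_{\omega'}^+$ for all rational $\omega'>1$. As
$\omega'\uparrow\omega$, the points $a_{\omega'}^+$ increase to $a_\omega^-$.
Since $\Phi$ is non-decreasing, $\rho(\Phi(a))=a_\omega^-$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alpha}}
By Propositions~\ref{prop:small} and~\ref{prop:large}, $\rho\circ\Phi=\Lambda$
on every $I_\omega$, and $\rho\circ\Phi=\psi$ at the right endpoints. For
irrational $\omega$, the point $a_\omega^+$ is a limit of such endpoints from
both sides, so monotonicity gives $\rho\circ\Phi=\psi$ there. Also
$\rho(\Phi(0))=1/\lambda=\psi(0)$. Thus $\rho\circ\Phi=\Lambda$ on $[0,R]$. For
$a>R$, both $\rho(\Phi(a))$ and $\Lambda(a)$ are at least
$R>\lambda/2\ge\max\{\lambda-a,1/\lambda\}$.

The number $L$ of Proposition~\ref{prop:reduce} is therefore the value stated in
the theorem. It is at most $\psi(1)=1<\lambda$, and Proposition~\ref{prop:crit}
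completes the proof. \qed

\begin{Cor}
The function $\alpha\mapsto\ell_k(\alpha)$ is continuous. At $\alpha=1/2$ it has
the value of Theorem~\ref{thm:KNS}, and this is not its maximum.
\end{Cor}

\begin{proof}
On each $I_\omega$ the function $\Lambda$ is continuous and non-decreasing, and
it agrees with $\psi$ at both endpoints. Elsewhere it equals the continuous
increasing function $\psi$. So $\Lambda$ is continuous.

Let $k\ge5$ and $\omega=k/2-1$. Then $w$ is the letter $h$, or the letter $h$
followed by $h+1$. In both cases $I_\omega=[\lambda-R,R]$ and $[w;0]=\lambda/2$.
Hence $\Lambda(\lambda/2)=\lambda-R<\lambda/2$, and $\Lambda$ is strictly
increasing just to the right of $\lambda/2$. For $k=4$ the formula gives
$1/\lambda=\sqrt2/2$ at $\alpha=1/2$, and a larger value for $0<\alpha<1/2$.
\end{proof}

\noindent{\bf Remark.} The definition of the Lenstra constant in \cite{KNS} also
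asks that the limit in \eqref{eq:ratio} exist, and be less than $t_1/t_2$, when
$t_2<\mathcal L<t_1$. This holds for all $\alpha$-Rosen algorithms. Give
$(\xi,u)$ the sign $-$ if, along its backward $\hat S$-orbit, the most recent
first coordinate outside $[a,1/a]$ exists and is less than $a$. Give it the sign
$+$ otherwise. By \eqref{eq:rule}, for almost every $x$ the sign of
$\hat S^m(x_0,u)$ is $\eta_{m+1}$ for all large $m$. Let $f_t^\alpha$ be defined
like $f_t$, but omitting the side vertices which this sign misses. Its integral
is continuous in $t$, so the proof of Proposition~\ref{prop:crit} shows that the
limit exists and equals $\int f_{t_1}^\alpha/\int f_{t_2}^\alpha$. The
difference $\int(f_t-f_t^\alpha)$ is non-decreasing in $t$, and it is positive
exactly for $t>\mathcal L$. The inequality now follows from \eqref{eq:int}.

\section{Proof of Theorem~\ref{thm:opt} --- an Optimal Algorithm}\label{sec:opt}
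Lemma~\ref{lem:theta} gives $\ell\ge1/\lambda$ for every algorithm, and
Theorem~\ref{thm:alpha} gives $\ell=\mathcal L=1/\lambda$ for $\alpha=0$.

Put $E^*=\rho^{-1}(\ell_k^*)$. Call a sign $\eta$ \emph{bad} at stage $m$ if
$E_m^\eta$ is defined and less than $E^*$. The \emph{default} sign at stage $m$
is $+$ if $x_m\ge1$, and $-$ otherwise. Our algorithm takes for $\eta_{m+1}$ the
default sign, unless it is bad, in which case it takes the opposite sign. We
prove three statements.
\begin{itemize}
\item[(A)] The two signs are never both bad at the same stage.
\item[(B)] The sequence just defined, with $\eta_0=+$, is legal.
\item[(C)] Every algorithm has a $t$-block for each $t>\ell_k^*$.
\end{itemize}
Note that $\ell_k^*<\lambda$. By (C) and Proposition~\ref{prop:crit}(ii), every
algorithm has $\ell,\mathcal L\le\ell_k^*$. Part (i) of that proposition, with
$L=\ell$, then gives $\ell\le\mathcal L$. By (A), (B) and Lemma~\ref{lem:theta},
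our algorithm exists and misses no fraction with $\Theta<\ell_k^*$. So the three
statements imply the theorem.

\subsection{The indices $k=4$ and $k=5$}
Here $E^*=N_{k-4}(v_1)$, because
$N_{k-3}(v_1)=\lambda-1/(\lambda+v_1)=\ell_k^*$. At most one of $E_m^+$ and
$E_m^-$ is defined, which proves (A).

For (B), suppose that $(\eta_m,j_m,\eta_{m+1})=(+,k-2,-)$. Then $+$ is bad at
stage $m$, and Lemma~\ref{lem:F}(b) gives $u_m+x_{m+1}<v_1$. Hence $m\ge1$ and
$j_{m-1}=0$. As $\eta_m=+$, the sign $-$ is bad at stage $m-1$, and so
$1/u_{m-1}+1/x_m<v_1$. Put $y=1/u_{m-1}$ and $z=x_{m+1}$. Then
$u_m=1/(\lambda+y)$ and $x_m=\lambda+z$, and the two inequalities add up to
\[
y+\frac1{\lambda+y}+z+\frac1{\lambda+z}<\frac2\lambda .
\]
This is impossible for $y,z\ge0$. The triple $(-,0,+)$ is excluded
symmetrically.

For (C), consider an occurrence of $(k-2)^n\,0\,(k-2)\,0^n$, with the two middle
letters at stages $m-1$ and $m$. In any legal sequence, $\eta_m=-$ or
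$\eta_{m+1}=+$. As $n\to\infty$, both $E_{m-1}^-$ and $E_m^+$ tend to
$F_{k-2}(0,v_1)=E^*$, uniformly in the occurrence. So this word is a $t$-block
for large $n$.

\subsection{Even index case: $k=2h+2\ge6$}
Here $E^*=v_{h-1}$. Since $F_{k-2}\ge v_{k-4}\ge v_h$, the default sign is not
bad when $j_m$ is $0$ or $k-2$. This proves (B).

For (A) we may assume $2\le j_m\le k-4$. Put $y=\min\{u_m,x_{m+1}\}$ and
$1/z=\max\{u_m,x_{m+1}\}$. With $i=j_m-2$ and $i'=k-4-j_m$,
Lemma~\ref{lem:F}(a) gives
\begin{equation}\label{eq:both}
\begin{gathered}
E_m^+=N_0(y)+N_i(1/z),\qquad E_m^-=N_0(z)+N_{i'}(1/y),\\
E_m^++E_m^-=H_{i'}(y)+H_i(z).
\end{gathered}
\end{equation}
Exchanging $(i,y)$ with $(i',z)$ exchanges $E_m^+$ and $E_m^-$, so let
$i\ge i'$. We have $i+i'=2h-4$. If $i\ge h-1$, then $E_m^+\ge v_{h-1}$.
Otherwise $i=i'=h-2$, and $E_m^++E_m^-\ge2v_{h-1}$ by Lemma~\ref{lem:F}(d). This
proves (A).

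At the middle letter of $0^n\,h\,(k-2)^n$, both $E_m^+$ and $E_m^-$ tend to
$F_h(0,\infty)=v_{h-1}$ as $n\to\infty$. This proves (C).

\subsection{Odd index case: $k=2h+3\ge7$}
Put $z^*=(2-\lambda)/(\lambda-1)^2$. Using \eqref{eq:odd} we find
\[
N_h(1/z^*)=\ell_k^*,\qquad N_0(z^*)=2-\lambda,\qquad
v_{h-1}=\lambda-\frac1{\lambda-1},\qquad E^*=2-\frac1{\lambda-1}.
\]
Hence
\[
E^*=N_{h-1}(1/z^*)=v_{h-1}+N_0(z^*).
\]
In particular $E^*<v_h$, and (B) follows as in the even case.

For (A) we use \eqref{eq:both}, now with $i+i'=2h-3$, and we may assume
$i\ge h-1$. If $i\ge h$ or $z\le z^*$, then $E_m^+\ge E^*$. Otherwise
$i=h-1\ge1$, $i'=h-2$ and $z>z^*$. Lemma~\ref{lem:F}(d) then gives
\[
E_m^++E_m^-\ge v_{h-1}+H_{h-1}(z^*)=2E^* .
\]

For (C), let $V_n$ consist of the first $n$ letters of a word with value
$1/z^*$. At the middle letter of $0^n\,(h+1)\,V_n$ we have $y\to0$ and
$z\to z^*$ as $n\to\infty$. By \eqref{eq:both}, both $E_m^+$ and $E_m^-$ tend to
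$E^*$. This completes the proof of Theorem~\ref{thm:opt}. \qed

\end{document}
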